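\documentclass[reqno,twoside,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\eps{\varepsilon}
\def\cE{\mathcal E}
\def\m{\mathfrak m}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\esssup}{\operatorname{ess\,sup}}
\newcommand{\essinf}{\operatorname{ess\,inf}}
\newcommand{\one}{\mathbf 1}

\title{Gaussian surface measures under optimal Sobolev assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28C20, 60H07, 46E35}
\keywords{Surface measures, Gaussian measures, fractional Sobolev spaces}

\begin{document}

\begin{abstract}
We find all the finite exponents $\alpha\ge1$, $s>1$, $q>0$ such that every $G$ in the Gaussian Sobolev space $W^{\alpha,s}$ with $1/|D_HG|_H\in L^q$ generates surface measures on all its level sets. In this range we identify the measures with weighted Hausdorff--Gauss measures and we prove an integration by parts formula.
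\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a nondegenerate centered Gaussian measure on a separable Banach space $X$, and let $H$ be its Cameron--Martin space. Given $G:X\to\R$, one looks for measures $\sigma^G_r$ on the level sets $G^{-1}(r)$ such that
\begin{equation}\label{F}
F_\varphi(r):=\int_{\{G<r\}}\varphi\,d\mu\qquad\text{satisfies}\qquad F_\varphi'(r)=\int_X\varphi\,d\sigma_r^G
\end{equation}
for every $r\in\R$ and every bounded continuous $\varphi$. We shall determine how much smoothness and how much nondegeneracy of $G$ this requires.

The approach goes back to Airault and Malliavin \cite{AM}, who assumed that $G$ belongs to all the Sobolev spaces and that $1/|D_HG|_H$ has all moments. Feyel \cite{F}, and Celada and Lunardi \cite{CL}, needed only two derivatives, still with all moments, and they expressed $F'_\varphi$ through the Hausdorff--Gauss measure $\rho$ of Feyel and de La Pradelle \cite{FP}. Da Prato, Lunardi and Tubaro \cite[Thm.~3.5]{DLT} constructed $\sigma_r^G$ when $D_HG/|D_HG|_H^2\in W^{1,p}(X,\mu;H)$ for some $p>1$. Their explicit sufficient condition is
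\begin{equation}\label{old}
G\in W^{2,s}(X,\mu),\qquad \frac1{|D_HG|_H}\in L^q(X,\mu),\qquad \frac1s+\frac2q<1 .
\end{equation}
Under further assumptions they proved nontriviality and an integration by parts formula, and under those of \cite{F} they compared $\sigma^G_r$ with $\rho$.

The construction was later extended to other measures and to other vector fields transversal to the level sets \cite{BM,BDT,DLT2}. In these papers one integrates by parts along a field that has an integrable divergence. For functions with less than two derivatives, Watanabe \cite{W} took boundedness of the density of $G$ as a hypothesis. Zhang \cite{Z} has recently proved that the density is bounded and H\"older continuous, also for vector valued $G$, if $G\in\bigcap_sW^{\alpha,s}$ for some $\alpha>1$ and the inverse Malliavin determinant has all moments.

Here we assume only
\begin{equation}\label{G}
G\in W^{\alpha,s}(X,\mu),\qquad \frac1{|D_HG|_H}\in L^q(X,\mu),
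\end{equation}
for one triple $\alpha\ge1$, $1<s<\infty$, $0<q<\infty$. We set $\beta:=\alpha-1-1/s$, and we call $(\alpha,s,q)$ \emph{admissible} if one of the following conditions holds:
\begin{equation}\label{adm}
\begin{array}{ll}
0<\beta<1,&\quad q\ge\alpha/\beta;\\[3pt]
\beta=1,&\quad q>\alpha;\\[3pt]
\beta>1,&\quad q>2\ \text{ and }\ q\ge1+\dfrac{(s+1)(\beta+1)}{(2s+1)\beta-1}.
\end{array}
\end{equation}
For admissible triples we prove that \eqref{F} holds at every level, with
$$\sigma_r^G(B)=\int_{B\cap G^{-1}(r)}\frac1{|D_HG|_H}\,d\rho$$
(Theorem \ref{main}). With no further hypothesis, the integration by parts formula on $\{G<r\}$ holds, and $\sigma_r^G\ne0$ exactly when $\essinf G<r<\esssup G$. Conversely, if $X$ is infinite dimensional and the triple is not admissible, there is $G$ satisfying \eqref{G} for which $F_1$ is not differentiable (Theorem \ref{sharp}). So the range is exact, all its boundary points being decided.

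For $\alpha=2$ admissibility reads $1/s+2/q\le1$. Thus \eqref{old} extends to its endpoint and no further, and it already implies the identification with $\rho$. Any $\alpha>1+1/s$ is allowed if $q$ is large enough, and any $q>2$ is allowed if $\alpha\ge2+3/s$. Our result is optimal within the scale \eqref{G}. It does not contain the abstract vector field criteria quoted above, nor does it follow from them (Remark \ref{nofield}). Vector valued maps are not considered.

The construction uses no integration by parts. We restrict $G$ to a random sphere of fixed finite dimension, which preserves both conditions in \eqref{G}. Gaussian rotations were used in a similar spirit by Pisier \cite{P}, and the counting of level crossings along curves is the idea behind the Kac--Rice formula. The resulting finite dimensional problem is solved in Section \ref{finite} by local polynomial approximation and semialgebraic geometry, tools that we borrow from Yomdin's quantitative Sard theory \cite{YC}. The last line of \eqref{adm} comes from functions of the form $\kappa x_1^2+h(x_2,\dots,x_n)$, with $\kappa$ large and $h$ small and rapidly oscillating.

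\section{Notation and preliminaries}

We fix an orthonormal basis $\{v_k\}$ of $H$ whose associated linear functionals $\hat v_k$ belong to $X^*$. The $H$-gradient is $D_H$, and $D_kG=\langle D_HG,v_k\rangle_H$. If $\mathcal L$ is the Ornstein--Uhlenbeck operator, $W^{\alpha,s}(X,\mu)$ is the completion of the polynomials in the $\hat v_k$ in the norm $\|G\|_{\alpha,s}=\|(I-\mathcal L)^{\alpha/2}G\|_{L^s}$. By Meyer's inequalities this is the usual Sobolev space for integer $\alpha$, and $D_H$ maps it continuously into $W^{\alpha-1,s}(X,\mu;H)$. See \cite[Ch.~5]{B} and \cite{W}.

If $F\subset H$ has finite dimension $m\ge1$, then $\mu$ is the law of $y+z$, where $z\in F$ has the standard Gaussian density $\gamma_m$ and $y$ is independent of $z$, with law $\mu_F^\perp$. For Borel sets $B$ one defines
$$\rho^F(B)=\int\int_{\{z\in F:\,y+z\in B\}}\gamma_m\,d\mathcal S^{m-1}\,\mu_F^\perp(dy),\qquad \rho(B)=\sup_F\rho^F(B),$$
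where $\mathcal S^{m-1}$ is the spherical Hausdorff measure (the counting measure if $m=1$). The measures $\rho^F$ increase with $F$, and $\rho$ is a Borel measure that vanishes on sets of null $W^{1,s}$-capacity; see \cite{FP} and \cite[\S2.1]{CL}. We write $\rho^k$ for $\rho^{\R v_k}$.

We denote by $L^{\delta,s}(\R^m)$ the Bessel potential spaces. We shall use the following facts about them.

\smallskip
(B1) \emph{Fubini property} \cite[\S2.5.13]{T1}. The norm of $L^{\delta,s}(\R^m\times\R^{m'})$ is equivalent to the sum of the norms of $L^s(\R^m;L^{\delta,s}(\R^{m'}))$ and $L^s(\R^{m'};L^{\delta,s}(\R^m))$.

(B2) If $\delta>1/s$, every $f\in L^{\delta,s}(\R)$, possibly Hilbert space valued, is H\"older continuous with any exponent less than $\min\{\delta-1/s,1\}$. Moreover there is $c>0$ such that
$$\sum_I(\osc_If)^s\le C\ell^{\,c}\|f\|_{L^{\delta,s}}^s$$
for nonoverlapping intervals $I$ of length at most $\ell$. This is Morrey's inequality on each $I$, in a Slobodeckij space of order between $1/s$ and $\min\{\delta,1\}$.

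(B3) \emph{Local approximation} \cite[Thm.~3.5.1]{T2}, applied to $F^\delta_{s,\infty}\supset L^{\delta,s}$. If $\delta>m/s$ and $f\in L^{\delta,s}(\R^m)$, there is $M\ge0$ with $\|M\|_{L^s}\le C\|f\|_{L^{\delta,s}}$ such that on each cube $Q$ of side $\ell\le3$ some polynomial $P$ of degree at most $\delta$ satisfies $\sup_Q|f-P|\le\ell^\delta\inf_QM$.

\smallskip
If $\beta>0$, then (B2) for $g'$ and Rolle's theorem give
\begin{equation}\label{count}
\#\{t\in[-R,R]:\ g(t)=r,\ |g'(t)|\ge\lambda\}\le C_{R,\lambda}\big(1+\|g\|^s_{L^{\alpha,s}(\R)}\big),\qquad r\in\R .
\end{equation}

For $z\in\R^n$ let $\omega(z)=(1,z)/\sqrt{1+|z|^2}\in S^n$. If $x_0,\dots,x_n$ are independent with law $\mu$, we set
$$\Gamma(z)=\sum_{i=0}^n\omega_i(z)x_i .$$
Each $\Gamma(z)$ has law $\mu$. The next lemma is proved in the appendix.

\begin{Lemma}\label{restr}
Let $\alpha\ge0$ and $1<s<\infty$, and let $\zeta$ be a smooth compactly supported function on $F$, respectively on $\R^n$. For every real or $H$-valued polynomial $G$,
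$$\int\|\zeta\,G(y+\cdot)\|^s_{L^{\alpha,s}(F)}\,\mu_F^\perp(dy)\le C\|G\|^s_{\alpha,s},\qquad \E\,\|\zeta\;G\circ\Gamma\|^s_{L^{\alpha,s}(\R^n)}\le C\|G\|^s_{\alpha,s}.$$
\end{Lemma}

For an admissible triple we have $q>2$ and $q\beta>1$, so we may fix $\beta_0$ with $1/q<\beta_0<\min\{\beta,1\}$. Then (B2) gives one more fact.

\smallskip
(B4) If $V\in L^{\alpha-1,s}(\R)$ and $|V|^{-q}$ is integrable on a closed interval, then $V$ has no zeros there.

\section{Densities in finite dimension}\label{finite}

In this section $(\alpha,s,q)$ is admissible and $n\ge2$. Our goal is the following estimate.

\begin{Proposition}\label{core}
There are $\lambda_0\in(0,1)$ and $C$, depending only on $n,\alpha,s,q$, with the following property. Let $g\in L^{\alpha,s}(\R^n)$ satisfy
$$\cE(g):=1+\|g\|_{L^{\alpha,s}}^s+\int_{B(0,2\sqrt n)}|\nabla g|^{-q}dz<\infty,$$
and set, the supremum being over all bounded intervals,
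$$\mathcal D_g(\lambda)=\sup_I\frac1{|I|}\,\big|\{z\in B(0,1/4):\ |\nabla g(z)|\le\lambda,\ g(z)\in I\}\big| .$$
Then $\mathcal D_g(\lambda_0)\le C\cE(g)$ and $\lim_{\lambda\to0}\mathcal D_g(\lambda)=0$.
\end{Proposition}

We set
$$a=1/s,\qquad\delta=\alpha-1,\qquad\theta=1/(q-1),\qquad u=(1+a)\theta .$$
Admissibility implies $u\le\beta$ and $u<2$. If $u\ge1$ we are in the last case of \eqref{adm}, and
\begin{equation}\label{hard}
u<\beta,\qquad 2<q\le2+a,\qquad u+a\le\beta(2+a-u).
\end{equation}
Indeed, the third inequality is the one in \eqref{adm}, and it implies the first because $(\beta-1)(\beta-a)>0$. We put $k=1$ if $u<1$ and $k=2$ otherwise, so that $u<k$.

\subsection{Polynomial approximation on lines and planes}

Let $m=1$, or let $m=2$ and $u\ge1$. In both cases $\delta>m/s$. We fix $p\in(1,s)$ so close to $s$ that $\delta>m/p$ and $\theta(1+1/p)<k$.

For a cube $Q\subset\R^m$ of side $\ell=\ell_Q$, let $Q^*$ be the concentric cube of side $3\ell$. Let $Q_0=[-1/2,1/2]^m$. We consider $V\in L^{\delta,s}(\R^m;\R^n)$ with
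$$\cE:=1+\|V\|^s_{L^{\delta,s}}+\int_{Q_0^*}|V|^{-q}<\infty .$$
We take $M$ as in (B3), increased so that $M\ge1$ on $Q_0^*$, and we set
$$\Lambda_Q=\ell^\delta\Big(\frac1{|Q^*|}\int_{Q^*}M^p\Big)^{1/p},\qquad Q\subset Q_0 .$$
There are polynomials $P_Q$, of degree at most $d=[\delta]$, with
\begin{equation}\label{approx}
\sup_{Q^*}|V-P_Q|\le\Lambda_Q,\qquad\text{and}\qquad\ell\sup_{Q^*}|V'-P_Q'|\le\Lambda_Q\ \text{ if }m=1,\ u\ge1 .
\end{equation}
In the latter case we apply (B3) to $V'$ and integrate. By the maximal theorem there is $M^*$ with $\|M^*\|^s_{L^s}\le C\cE$ and $\Lambda_Q\le\ell^\delta M^*$ on $Q$.

Let $\eps$ be the reciprocal of a large integer. We divide $Q_0$ into closed cubes of side $\eps$, its \emph{children}, and we iterate. From now on cubes belong to this tree. A child $Q'$ of $Q$ satisfies $(Q')^*\subset Q^*$ and
\begin{equation}\label{decay}
\Lambda_{Q'}\le\eps^{\delta-m/p}\Lambda_Q .
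\end{equation}

\begin{Lemma}\label{pack}
If $0<b\le s(\delta-\vartheta)$, $0\le t<s$ and $c>0$, then
$$\sum_{Q:\ \Lambda_Q\ge c\ell^\vartheta}\ell^{m-b}\,(\Lambda_Q/\ell^\vartheta)^t\le C\cE .$$
\end{Lemma}

\begin{proof}
Set $z_\ell=M^*\ell^{\delta-\vartheta}$ for $\ell=1,\eps,\eps^2,\dots$ The sum is at most
$$\int_{Q_0}\sum_{\ell:\,z_\ell\ge c}\ell^{-s(\delta-\vartheta)}z_\ell^t=\int_{Q_0}(M^*)^s\sum_{\ell:\,z_\ell\ge c}z_\ell^{t-s},$$
and the last series is geometric.
\end{proof}

Fix $A\ge1$. We call $Q$ \emph{active} if $\min_{Q^*}|V|\le A(\osc_{Q^*}V+\Lambda_Q)$, and \emph{critical} if $\min_Q|V|\le A\Lambda_Q$. Critical cubes are active, and each of the two properties passes from a child to its parent. We set
$$E_Q=\Lambda_Q+\ell^k\sup_{Q^*}|\nabla^kP_Q|,\qquad x_Q=E_Q/\ell^\theta .$$

\begin{Lemma}\label{curved}
If $\eps$ is small enough, depending only on $A,n,\alpha,s,q$, then for every $c>0$
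$$\sum_{Q\ {\rm active},\ x_Q\ge c}\ell^{m-1-\theta}x_Q^p\le C\cE .$$
\end{Lemma}

\begin{proof}
Let $w_Q$ be the general term, set equal to $0$ for the other cubes. We have $E_{Q_0}\le C\cE^{1/s}$, so $w_{Q_0}\le C\cE$. If $Q'$ is a child of $Q$, then $|P_{Q'}-P_Q|\le2\Lambda_Q$ on $(Q')^*$, and Markov's inequality gives
\begin{equation}\label{rec}
E_{Q'}\le\eps^kE_Q+C\Lambda_Q .
\end{equation}
Let $L$ be large, depending on $\eps$. If $E_Q\le L\Lambda_Q$, then $x_{Q'}\le C_\eps\Lambda_Q/\ell_Q^\theta$. The children of all such cubes contribute at most $C\cE$, by Lemma \ref{pack} with $\vartheta=\theta$, $b=1+\theta$, $t=p$. Here the condition $b\le s(\delta-\theta)$ is just $u\le\beta$.

Assume now $E_Q>L\Lambda_Q$. Then $x_{Q'}\le2\eps^{k-\theta}x_Q\le x_Q$. We count the active children, with constants independent of $\eps$. Put $P=P_Q$ and $S=\sup_{Q^*}|P|\ge L\Lambda_Q/C$. Since $P$ has degree at most $d$, we have $\sup_{(Q')^*}|P|\ge\eps^dS/C$, which is much larger than $\Lambda_Q$. So if $Q'$ is active,
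$$\sup_{(Q')^*}|P|+\eps^dS\le C\osc_{(Q')^*}P\le C(\eps\ell)^{1-m}\int_{(Q')^*}|\nabla P| .$$
On the other hand, each component of $P$ has at most $d$ intervals of monotonicity on each line, so that
$$\int_{Q^*}\frac{|\nabla P|}{|P|+\eps^dS}\le C\ell^{m-1}\log(1/\eps).$$
The cubes $(Q')^*$ have bounded overlap. Hence there are at most $C\eps^{1-m}\log(1/\eps)$ active children, and
$$\sum_{Q'}w_{Q'}\le C\log(1/\eps)\,\eps^{p(k-\theta)-\theta}w_Q\le\frac12w_Q$$
for small $\eps$, by the choice of $p$. We sum over finitely many generations and absorb this term in the left hand side.
\end{proof}

\begin{Lemma}\label{valley}
If $u\ge1$, then $\displaystyle\int_{Q_0}|\nabla V|\,|V|^{-1-1/u}\le C\cE$.
\end{Lemma}

\begin{proof}
By (B1) we may assume $m=1$. Then $V\in C^1$, since $\beta>1$. Where $|V'|\le|V|^{-a/u}$ the integrand is at most $|V|^{-q}$, because $q=1+(1+a)/u$.

We cover the remaining set by the maximal dyadic intervals $I$ such that $\osc_IV'\le\kappa_I/2$, where $\kappa_I=\max_I|V'|>0$. If $I\neq Q_0$, then $\kappa_I$ is at most twice the oscillation of $V'$ on the dyadic parent of $I$. So (B2), applied to $V'$ in each generation, gives $\sum_I\kappa_I^s\le C\cE$.

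On $I$ there is a unit vector $e$ with $(V\cdot e)'\ge|V'|/2$, and at the points under consideration $|V|\ge\kappa_I^{-su}$. Taking $t=V\cdot e$ as a variable, we see that $I$ contributes at most
$$2\int_\R\max\{|t|,\kappa_I^{-su}\}^{-1-1/u}dt=C\kappa_I^s .\qedhere$$
\end{proof}

We recall that the number of connected components of a semialgebraic set is bounded in terms of the dimension and of the number and degrees of the polynomials that define it \cite[Ch.~4]{YC}.

\begin{Lemma}\label{critical}
Let $m=2$ and $u\ge1$. If $\eps$ is small enough, depending only on $A,n,\alpha,s,q$, then
$$\sum_{Q\ {\rm critical}}\Lambda_Q^{q-2}\,(1+\log_+x_Q)\le C\cE .$$
\end{Lemma}

\begin{proof}
We have $\Lambda_Q^{q-2}\le\ell^{1-\theta}x_Q^{q-2}$ and $q-2<1<p$. So the terms with the logarithm are controlled by Lemma \ref{curved}, and it remains to sum $\Lambda_Q^{q-2}$. The term of $Q_0$ is at most $C\cE$.

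Every critical child of $Q$ meets the set $Z_Q=\{z\in Q:|P_Q(z)|\le(A+1)\Lambda_Q\}$, which has a bounded number of components. We call $Q$ \emph{degenerate} if one of them has diameter at least $\eps\ell$. Otherwise the number of critical children is bounded independently of $\eps$. Then \eqref{decay} and $q>2$ show that the sum of their terms is at most $\frac12\Lambda_Q^{q-2}$, if $\eps$ is small. The children of a degenerate square contribute at most $\eps^{-2}\Lambda_Q^{q-2}$. Therefore it is enough to sum over the degenerate squares.

Let $\vartheta=1/(q-2+1/u)\ge\theta$. The squares with $\Lambda_Q\ge\ell^\vartheta$ are controlled by Lemma \ref{pack}, with $t=q-2$ and $b=2-\vartheta(q-2)=1+\vartheta/u$. The condition $b\le s(\delta-\vartheta)$ is precisely the last inequality of \eqref{hard}.

Now let $Q$ be degenerate, with $\Lambda:=\Lambda_Q<\ell^\vartheta\le\ell^\theta$. Then $\Lambda^{q-2}\le\min\{\ell\Lambda^{-1/u},\ell^2\Lambda^{-q}\}$. Put $A'=A+2$. The lines parallel to one of the axes that meet the large component of $Z_Q$ fill a strip of width at least $\eps\ell/2$. On the part of such a line lying in $Q$, either $|V|\le2A'\Lambda$ everywhere, or $|V|$ takes all the values in $[A'\Lambda,2A'\Lambda]$. Consequently
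$$\Lambda^{q-2}\le C\int_{Q\cap\{|V|\le2A'\Lambda\}}\Big(\frac{|V|}\Lambda\Big)^{1/u}\big(|V|^{-q}+|\nabla V|\,|V|^{-1-1/u}\big).$$
By \eqref{decay}, at a.e.\ point the sum of the weights $(|V|/\Lambda_Q)^{1/u}$ over the squares that contain it and satisfy $|V|\le2A'\Lambda_Q$ is bounded. We conclude by Lemma \ref{valley}.
\end{proof}

\subsection{Proof of Proposition \ref{core}}

Put $V=\nabla g$. By (B1), the previous subsection applies on almost every line in a fixed direction, and if $u\geq1$ on almost every plane parallel to a fixed one. The corresponding quantities $\cE$ have integral at most $C\cE(g)$ over the lines, or planes, that meet the unit cube.

\smallskip\noindent\emph{Step 1: reduction to crossings.}
By compactness there are $c_0\in(0,1)$ and a finite set of unit vectors with the following property: for every $w\in\R^n$ and every symmetric matrix $S$, some $e$ in the set satisfies $|w\cdot e|\ge c_0|w|$ and $|Se\cdot e|\ge c_0|Se|$. We apply this to $V(z)$ and to the Hessian of $g$ (to $S=0$ if $u<1$), and we split $B(0,1/4)$ accordingly. It is enough to treat one of the pieces. After a rotation $e=e_1$; we write $z=(t,y)$, and primes denote derivatives in $t$.

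Given $r\in\R$ and $\lambda_*\le\lambda_0$, a \emph{crossing} is a point $(t_0,y)\in B(0,1/4)$ at which
$$g=r,\qquad\lambda:=|V|\le\lambda_*,\qquad|g'|\ge c_0\lambda,\qquad\text{and}\quad|g''|\ge c_0|V'|\ \text{ if }u\ge1 .$$
By the change of variables formula on each line, it suffices to show that
\begin{equation}\label{goal}
\int\sum_{\text{crossings on the line }y}\frac1\lambda\;dy
\end{equation}
is at most $C\cE(g)$ and tends to $0$ with $\lambda_*$, uniformly in $r$.

We set $K=50c_0^{-2}$. The remaining constants are chosen in this order: $\eta\le c_0/8$ small, as required in Step 4; $A=1/\eta$; $\eps$ as in Lemmas \ref{curved} and \ref{critical}; $c_1$ small; and $\lambda_0$ with $K\lambda_0^{q-1}\le1/4$ and $5\lambda_0\le c_0$.

\smallskip\noindent\emph{Step 2: crossings that are controlled on their own line.}
For a crossing $t_0$, let $\tau$ be the largest number not exceeding $\lambda^{q-1}$ such that $|V-V(t_0)|\le c_0\lambda/2$ on $[t_0-\tau,t_0+\tau]$. There $g$ is strictly monotone. So the intervals $J=[t_0-\tau/2,t_0+\tau/2]$ of different crossings do not overlap. If $\tau=\lambda^{q-1}$, then $1/\lambda\le C\int_J|V|^{-q}$, and these crossings contribute at most $C\cE$ on each line.

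If $\tau<\lambda^{q-1}$, we choose an interval $Q\ni t_0$ of the tree with $\eps\ell<K\tau\le\ell$. Then $\osc_{Q^*}V\ge c_0\lambda/2$, so $Q$ is active, and $\lambda>\tau^\theta\ge\ell^\theta/C$. Each $Q$ is chosen by a bounded number of crossings. If
\begin{equation}\label{easy}
E_Q\ge c_1\lambda,
\end{equation}
then $x_Q\ge1/C$ and $1/\lambda\le C\ell^{-\theta}$. By Lemma \ref{curved} these crossings also contribute at most $C\cE$ on each line.

By (B4), almost every line has no crossings when $\lambda_*$ is small enough. So the part of \eqref{goal} considered up to now tends to $0$ uniformly in $r$, by dominated convergence. If $u<1$, then $\osc_{Q^*}V\le3E_Q$ and \eqref{easy} always holds for $c_1\le c_0/6$. In this case the proof is complete.

\smallskip\noindent\emph{Step 3: folds.}
Let $u\ge1$, and consider a crossing for which $\tau<\lambda^{q-1}$ and \eqref{easy} fails. By \eqref{approx},
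$$\osc_{Q^*}V'\le3E_Q/\ell\le3c_1\lambda/\tau .$$
We have $|V-V(t_0)|=c_0\lambda/2$ at one of the points $t_0\pm\tau$. So, if $c_1$ is small, $\kappa_0=|V'(t_0)|$ satisfies
$$\kappa_0\tau\ge c_0\lambda/4,\qquad\osc_{Q^*}V'\le\eta\kappa_0/2 .$$
Then $|g''|\ge c_0\kappa_0/2$ on $Q^*$, and $g'$ has a zero $\xi$ with $|\xi-t_0|\le2\lambda/(c_0\kappa_0)\le8\tau/c_0^2$. Put
$$\nu=|V(\xi)|,\qquad\kappa=|V'(\xi)| .$$
We have $\kappa_0/2\le\kappa\le2\kappa_0$, $\nu\le5\lambda/c_0$, $\nu/\kappa\le40\tau/c_0^2$ and $|g(\xi)-r|\le C\lambda^2/\kappa$. In particular the interval $|t-\xi|\le\nu/\kappa$ lies in $Q^*$, and
\begin{equation}\label{weight}
\frac1\lambda\le C\big(\kappa|g(\xi)-r|+\nu^2\big)^{-1/2}.
\end{equation}
Moreover $(\xi,y)$ is a \emph{fold point}, by which we mean a point of $[-1/2,1/2]^n$ where
\begin{equation}\label{fold}
\begin{gathered}
g'(\xi)=0,\qquad0<\nu\le\min\{1,\kappa\},\qquad|g''(\xi)|\ge c_0\kappa/4,\\
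|V'(t)-V'(\xi)|\le\eta\kappa\quad\text{for }|t-\xi|\le\nu/\kappa .
\end{gathered}
\end{equation}
This notion does not depend on $r$. Since $g$ is strictly monotone between $t_0$ and $\xi$, each fold point comes from at most two crossings.

Let $\m$ be the measure obtained by counting the fold points on each line and integrating in $y$. By \eqref{fold}, $g'$ has no other zero within distance $\nu/\kappa$ of $\xi$. So the intervals $|t-\xi|\le\nu/(2\kappa)$ are disjoint, and $|V|\le2\nu$ on each of them. Hence
\begin{equation}\label{mass}
\int\frac{\nu^{1-q}}\kappa\,d\m\le C\cE(g).
\end{equation}
We have to integrate the right hand side of \eqref{weight} with respect to $\m$, over $\{\nu\le5\lambda_*/c_0\}$. Where $\kappa\le\nu^{2-q}$ it is at most $C\nu^{1-q}/\kappa$, and \eqref{mass} applies. So we may assume $\kappa>\nu^{2-q}$.

At each fold point $|\partial_jg|\ge\nu/\sqrt n$ for some $j\ge2$. We treat the points where this holds with $j=2$, and we freeze $z_3,\dots,z_n$. From now on $\m$ and $\cE$ refer to the resulting plane, on which $g$ is $C^1$.

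\smallskip\noindent\emph{Step 4: the values of $g$ along the folds.}
To each fold point we assign the first square $R$, in a chain of squares containing it, such that $\Lambda_R\le\eta\nu$. We also assign the powers of two $\bar\nu\in(\nu/2,\nu]$ and $\bar\kappa\in(\kappa/2,\kappa]$. Let $\mathcal C$ be the class of points with given $R,\bar\nu,\bar\kappa$, and let $\ell=\ell_R$. We claim that
\begin{equation}\label{claim}
\m\big(\mathcal C\cap\{|g-r|\le h\}\big)\le Ch/\bar\nu,\qquad h\ge\bar\nu^2/\bar\kappa .
\end{equation}
If $\ell\le2\bar\nu/\bar\kappa$, each line contains a bounded number of points of $\mathcal C$. Then $\m(\mathcal C)\le C\ell$, and \eqref{claim} follows.

Let $\ell>2\bar\nu/\bar\kappa$, and put $P=P_R$, with components $P_1,\dots,P_n$. In the next two paragraphs the constants do not depend on $\eta$. For a point of $\mathcal C$, the segment $|t-\xi|\le\nu/\kappa$ lies in the interior of $R^*$. On it $P$ differs from $V(\xi)+(t-\xi)V'(\xi)$ by at most $2\eta\nu$, so $|\partial_1P-V'(\xi)|\le C\eta\kappa$ by Markov's inequality. Furthermore $\partial_2V_1=\partial_1V_2$ as distributions. Testing against smooth functions, and using the equivalence of norms on polynomials, we get
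$$|\partial_2P_1-\partial_1P_2|\le C\Lambda_R/\ell\le C\eta\kappa\quad\text{on }R^* .$$
So, if $\eta$ is small, $P_1$ has a zero $\xi'$ on the segment with $|\xi'-\xi|\le C\eta\nu/\kappa\le\nu/(4\kappa)$. At $\xi'$ we have $c_0\kappa/8\le|\partial_1P_1|\le2\kappa$, and $\xi'$ belongs to
$$Z=\Big\{z\in\operatorname{int}R^*:\ P_1=0,\ \ |\partial_2P_1|<\frac{25}{c_0}|\partial_1P_1|,\ \ |P_2|>\frac{\bar\nu}{2\sqrt n}\Big\}.$$
The map $\xi\mapsto\xi'$ is injective on each line, and $|g(\xi')-g(\xi)|\le C\bar\nu^2/\bar\kappa$.

The set $Z$ has a bounded number of components. Each of them is a smooth graph over an interval of the $z_2$-axis, with slope less than $25/c_0$. On $Z$ we have $|V_1|\le2\eta\bar\nu$ and $|V_2|\ge\bar\nu/(2\sqrt n)-2\eta\bar\nu$. So for small $\eta$ the derivative of $g$ along each graph, with respect to $z_2$, has modulus at least $\bar\nu/(4\sqrt n)$. This proves \eqref{claim}.

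By \eqref{claim}, the function $T=|g-r|+\bar\nu^2/\bar\kappa$ satisfies $\m(\mathcal C\cap\{T\le h\})\le\min\{\m(\mathcal C),Ch/\bar\nu\}$ for all $h>0$. Therefore, for every $r$,
\begin{equation}\label{class}
\int_{\mathcal C}\big(\kappa|g-r|+\nu^2\big)^{-1/2}d\m\le C\Big(\frac{\m(\mathcal C)}{\bar\kappa\bar\nu}\Big)^{1/2}\le C\int_{\mathcal C}\frac{\nu^{1-q}}\kappa\,d\m+C\bar\nu^{q-2}.
\end{equation}

\smallskip\noindent\emph{Step 5: summation over the classes.}
We show that the sum of $\bar\nu^{q-2}$ over the nonempty classes is at most $C\cE$. Fix $R$ and $\bar\nu$. Every $\bar\kappa$ that occurs is at least $\bar\nu^{2-q}/C$. By Step 4, either $\bar\kappa\le2\bar\nu/\ell$, or $\bar\kappa$ is comparable to a value of $|\partial_1P_1|$ on $R^*$, and this function has oscillation at most $CE_R/\ell$. So the number of values of $\bar\kappa$ is at most
$$C\Big(1+\log_+\frac{\bar\nu^{q-2}(\bar\nu+E_R)}\ell\Big).$$
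If $R=Q_0$, summing over $\bar\nu\le1$ gives at most $C\cE$. Otherwise the parent $Q$ of $R$ satisfies $\Lambda_Q>\eta\nu$. So $Q$ is critical, $\bar\nu\le\Lambda_Q/\eta$, and $\bar\nu+E_R\le CE_Q$ by \eqref{rec}. Since $E_Q^{q-1}/\ell_Q=x_Q^{q-1}$, summing over $\bar\nu$ and over the children $R$ of $Q$ gives at most $C\Lambda_Q^{q-2}(1+\log_+x_Q)$. Now Lemma \ref{critical} gives the bound $C\cE$.

We sum \eqref{class} over the classes, integrate in $z_3,\dots,z_n$ and use \eqref{mass}. This bounds \eqref{goal} by $C\cE(g)$. The right hand side of \eqref{class} does not depend on $r$, and only the classes with $\bar\nu\le5\lambda_*/c_0$ are needed. So the convergence to $0$ as $\lambda_*\to0$ follows by dominated convergence. \qed

\section{Construction of surface measures}

In this section $G$ satisfies \eqref{G} with an admissible triple, and
$$\cE_G=1+\|G\|_{\alpha,s}^s+\int_X|D_HG|_H^{-q}\,d\mu .$$
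We choose polynomials $G_j$ with $\sum_j\|G_j-G\|_{\alpha,s}<\infty$. Let $X_0$ be the Borel set where $G_j$ converges in $\R$ and $D_HG_j$ converges to a nonzero element of $H$. On $X_0$ we use these limits as versions of $G$ and $D_HG$; elsewhere we take any Borel extension.

We shall see that $\rho(X\setminus X_0)=0$. So, up to $\rho$-null sets, these versions do not depend on the sequence, as one sees by interlacing two sequences. By \cite[Thm.~5.9.6]{B}, our version of $G$ agrees $\rho$-a.e.\ with any quasicontinuous one, and in particular with a continuous one if it exists. We set
$$Y=X\times(H\setminus\{0\}),\qquad\iota(x)=(x,D_HG(x))\in Y\quad(x\in X_0).$$

\subsection{Boundedness of densities}

For a Borel function $\varphi\ge0$ we put $\mathcal N(\varphi)=\sup_I|I|^{-1}\int_{G^{-1}(I)}\varphi\,d\mu$, the supremum being over all bounded intervals.

\begin{Lemma}\label{tail}
We have $\mathcal N(1+|D_HG|_H)\le C\cE_G$, where $C$ depends only on $\alpha,s,q$. If $f_j:Y\to[0,1]$ are continuous and decrease pointwise to $0$, then
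$$\lim_{j\to\infty}\mathcal N\big((1+|D_HG|_H)\,f_j\circ\iota\big)=0 .$$
\end{Lemma}

\begin{proof}
Fix $n>q$ and a cutoff function $\zeta$ equal to $1$ on $B(0,2\sqrt n)$, and let $g=\zeta\;G\circ\Gamma$. By Lemma \ref{restr}, $\E\|g\|^s_{L^{\alpha,s}}\le C\cE_G$.

Since $\omega\cdot\partial_i\omega=0$, the Gaussian vectors $\partial_i\Gamma(z)$ are jointly independent of $\Gamma(z)$. So, for a.e.\ $z\in B(0,2\sqrt n)$, the conditional law of $\nabla g(z)$ given $\Gamma(z)$ is centered Gaussian with covariance
$$|D_HG(\Gamma(z))|_H^2\,\big(\partial_i\omega\cdot\partial_l\omega\big)_{i,l}.$$
For polynomials this is the chain rule, and it passes to the limit. The matrix is uniformly positive definite on the ball. As $n>q$, it follows that $\E\,\cE(g)\le C\cE_G$. It also follows that for every Borel $\phi:X\to[0,1]$ and every interval $I$
\begin{equation}\label{transfer}
\int_{G^{-1}(I)}(1+|D_HG|_H)\,\phi\,d\mu\le C\,\E\int_{B(0,1/4)\cap g^{-1}(I)}(1+|\nabla g|)\,\phi\circ\Gamma\,dz .
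\end{equation}
Let $\lambda\le\lambda_0$. The set where $|\nabla g|\le\lambda$ contributes at most $C|I|\,\E\mathcal D_g(\lambda)$. Elsewhere $|\partial_ig|\ge|\nabla g|/\sqrt n>\lambda/\sqrt n$ for some $i$, and we change variables on the lines $l$ parallel to $e_i$, using \eqref{count}. We obtain
$$\mathcal N\big((1+|D_HG|_H)\phi\big)\le C\,\E\mathcal D_g(\lambda)+C_\lambda\sum_{i=1}^n\E\int\big(1+\|g_{|l}\|^s_{L^{\alpha,s}}\big)\sup_{l\cap B(0,1/4)}\phi\circ\Gamma\;dl ,$$
where the integral is over the lines parallel to $e_i$ that meet the ball. Taking $\phi=1$ and $\lambda=\lambda_0$, the first statement follows from Proposition \ref{core} and (B1).

Now we apply Lemma \ref{restr} to $G_j$ and $D_HG_j$, and we use (B1), (B2) and (B4). Almost surely, on almost every closed segment $l\cap\overline B(0,1/4)$, the functions $G_j\circ\Gamma$ and $D_HG_j\circ\Gamma$ converge uniformly, and the limit of the latter has no zeros. So $\iota\circ\Gamma$ maps the segment continuously into $Y$. For $\phi=f_j\circ\iota$ the supremum above tends to $0$ by Dini's theorem, and the second term tends to $0$ by dominated convergence. Finally $\E\mathcal D_g(\lambda)\to0$ as $\lambda\to0$, by Proposition \ref{core} and dominated convergence.
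\end{proof}

\subsection{The Hausdorff--Gauss measure on the level sets}

\begin{Lemma}\label{hausdorff}
We have $\rho(X\setminus X_0)=0$. For every $k\in\N$ and every $r\in\R$,
\begin{equation}\label{proj}
\frac{\rho}{|D_HG|_H}=\frac{\rho^k}{|D_kG|}\qquad\text{on }X_0\cap\{G=r,\ D_kG\ne0\}.
\end{equation}
Moreover, $\mu^\perp_{\R v_k}$-almost every line $y+\R v_k$ is contained in $X_0$, and on it $D_HG$ is continuous and $G$ is $C^1$, with derivative $D_kG$.
\end{Lemma}

\begin{proof}
Let $F\subset H$ have dimension $m$, and let $\zeta$ be a cutoff function equal to $1$ on a large ball of $F$, inside which we work. Put $f_0=0$ and $f_j=\zeta\,(G_j,D_HG_j)(y+\cdot)$ for $j\geq1$. By Lemma \ref{restr}, for almost every $y$ we have $f_{j+1}-f_j=J*h_j$, where $J$ is the Bessel kernel of order $\alpha-1$ and $h:=\sum_j|h_j|\in L^s(F)$. For almost every $y$, also $|D_HG(y+\cdot)|_H^{-q}$ is locally integrable. We fix such a $y$.

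Choose $b$ with $1/s<b<\min\{1,\alpha-1-\beta_0\}$, and set $K(z)=|z|^{b-m}e^{-|z|/2}$ and $\mathcal M=K*h$. The radial derivative of $J$ is bounded by $C|z|^{b+\beta_0-m-1}e^{-|z|/2}$. Integrating it, we get
$$J\le CK,\qquad|J(z)-J(z')|\le C|z-z'|^{\beta_0}\big(K(z)+K(z')\big).$$
Moreover the mean value of $K$ on $B(z,t)$ is at most $CK(z)$, for $t\le1$. Hence at each point where $\mathcal M(z)<\infty$ the sequence $f_j(z)$ converges, and its limit $f$ satisfies, as does each $f_j$,
\begin{equation}\label{camp}
t^{-m}\int_{B(z,t)}|f-f(z)|\le Ct^{\beta_0}\mathcal M(z),\qquad t\le1 .
\end{equation}

If $w\in L^1_{\rm loc}(F)$, then $\int_{B(z,t)}|w|=O(t^{m-1})$ as $t\to0$, for $\mathcal S^{m-1}$-a.e.\ $z$; see \cite[\S2.4.3]{EG}. Taking $w=h^s$, H\"older's inequality and $b>1/s$ show that $\mathcal M<\infty$ $\mathcal S^{m-1}$-a.e. If $\mathcal M(z)<\infty$ and $D_HG_j(y+z)\to0$, then \eqref{camp} and Jensen's inequality give
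$$\int_{B(z,t)}|D_HG(y+\cdot)|_H^{-q}\ge c\,t^{m-q\beta_0}$$
for some $c>0$. Since $q\beta_0>1$, such points form an $\mathcal S^{m-1}$-null set. Thus $\rho^F(X\setminus X_0)=0$ for every $F$. For $m=1$ the convergence is locally uniform by (B2), and this gives the last statement.

Let $\Pi$ be the orthogonal projection onto $F$, and put $g=G(y+\cdot)$ and $V=\Pi D_HG(y+\cdot)$. We apply \eqref{camp} to the gradients of the polynomials $G_j(y+\cdot)$, integrate along the segments starting at $z$, and let $j\to\infty$. If $\mathcal M(z)<\infty$ and $y+z\in X_0$, we obtain
$$t^{-m}\int_{B(z,t)}|g(z')-g(z)-V(z)\cdot(z'-z)|\,dz'\le Ct^{1+\beta_0}\mathcal M(z).$$
Comparing this estimate and \eqref{camp} at two points, we see that $(g,V)$ satisfies the hypotheses of Whitney's extension theorem \cite[\S6.5]{EG} on each set $\{\mathcal M\le N\}$. So, up to an $\mathcal S^{m-1}$-null set, $\{g=r,\ V\ne0\}$ is covered by countably many $C^1$ hypersurfaces to which $V$ is normal.

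If $v_k\in F$, the area formula for the projection along $v_k$ now gives
$$\rho^F=\frac{|\Pi D_HG|_H}{|D_kG|}\,\rho^k\qquad\text{on }X_0\cap\{G=r,\ D_kG\ne0\}.$$
Taking the supremum over $F$ yields \eqref{proj}.
\end{proof}

\subsection{Surface measures}

\begin{Theorem}\label{main}
Let $G$ satisfy \eqref{G}, with $(\alpha,s,q)$ admissible. Then $F_\varphi\in C^1_b(\R)$ for every $\varphi\in C_b(X)$, and for every $r\in\R$ there is a unique Borel measure $\sigma_r^G$ such that
\begin{equation}\label{rep}
F_\varphi'(r)=\int_X\varphi\,d\sigma_r^G,\qquad\varphi\in C_b(X).
\end{equation}
It is concentrated on $G^{-1}(r)$, and for every Borel set $B$
\begin{equation}\label{formula}
\sigma_r^G(B)=\int_{B\cap G^{-1}(r)}\frac1{|D_HG|_H}\,d\rho .
\end{equation}
There is $C$, depending only on $\alpha,s,q$, such that $\sigma_r^G(X)+\rho(G^{-1}(r))\le C\cE_G$ for all $r$.

More generally, $F_\varphi\in C_b^1(\R)$ and \eqref{rep} holds for $\varphi=f\circ\iota$, whenever $f$ is continuous on $Y$ and $f(x,h)/(1+|h|_H)$ is bounded.
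\end{Theorem}

\begin{proof}
We define $\sigma_r^G$ by \eqref{formula}. It is enough to consider $\varphi=f\circ\iota$ with $0\le f(x,h)\le1+|h|_H$. The open sets
$$\{(x,h):\ |\hat v_k(x)|<R,\ \ |\langle h,v_k\rangle_H|>1/R,\ \ |h|_H<R\},\qquad k,R\in\N,$$
cover the metric space $Y$. Let $(\chi_i)_{i\in\N}$ be a subordinate continuous partition of unity, and put $\varphi_i=(\chi_if)\circ\iota$. If $\chi_i$ is supported in the set with indices $k,R$, then by Lemma \ref{hausdorff}
$$p_i(r):=\int_X\varphi_i\,d\sigma_r^G=\int\sum_{t:\ G(y+tv_k)=r}\frac{\varphi_i}{|D_kG|}(y+tv_k)\,\gamma_1(t)\;\mu^\perp_{\R v_k}(dy).$$
By the change of variables formula on the lines, $p_i$ is a density of the image of $\varphi_i\mu$ under $G$.

On almost every line $\varphi_i$ is continuous, with compact support in the open set where the derivative of $G$ does not vanish. So the inner sum is continuous in $r$, by the inverse function theorem. By \eqref{count} and Lemma \ref{restr}, it is bounded by an integrable function of $y$ that does not depend on $r$. Therefore $p_i$ is continuous.

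The supremum of a nonnegative continuous function equals the supremum of its averages on intervals. Hence for $j\le j'$
$$\sup_{r\in\R}\sum_{i=j}^{j'}p_i(r)\le\mathcal N\Big((1+|D_HG|_H)\Big(1-\sum_{i<j}\chi_i\Big)\circ\iota\Big).$$
By Lemma \ref{tail} the right hand side is at most $C\cE_G$, and it tends to $0$ as $j\to\infty$. So $\sum_ip_i$ converges uniformly to a bounded continuous function. By monotone convergence this function is a density of the image of $\varphi\mu$, and it equals $\int\varphi\,d\sigma_r^G$ at every $r$. This proves \eqref{rep}. The choice $f=1+|h|_H$ gives the estimate. Uniqueness holds because $C_b(X)$ separates the finite Borel measures.
\end{proof}

\subsection{Integration by parts and nontriviality}

\begin{Corollary}
Let $G$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(i)] For every $r\in\R$, $k\in\N$ and $\varphi\in C^1_b(X)$,
$$\int_{\{G<r\}}(D_k\varphi-\hat v_k\varphi)\,d\mu=\int_X\varphi\,D_kG\,d\sigma_r^G=\int_{G^{-1}(r)}\varphi\,\frac{D_kG}{|D_HG|_H}\,d\rho .$$
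\item[(ii)] $\sigma_r^G(X)>0$ if and only if $\essinf G<r<\esssup G$.
\end{itemize}
\end{Corollary}

\begin{proof}
(i) We argue as in \cite[Prop.~4.1]{CL}. Let $\psi_\eps(t)=\min\{1,(r-t)^+/\eps\}$. The Gaussian integration by parts formula for $\varphi\,\psi_\eps(G)$ reads
$$\int_X(D_k\varphi-\hat v_k\varphi)\,\psi_\eps(G)\,d\mu=\frac1\eps\big(F_{\varphi D_kG}(r)-F_{\varphi D_kG}(r-\eps)\big).$$
We let $\eps\to0$ and use the last part of Theorem \ref{main}.

(ii) If $\sigma_r^G=0$, then $\rho(G^{-1}(r))=0$ by \eqref{formula}. So for every $k$ almost every line parallel to $v_k$ misses $G^{-1}(r)$. Since $G$ is continuous on these lines, $\one_{\{G<r\}}$ is constant on them. By Kolmogorov's zero--one law $F_1(r)\in\{0,1\}$, and as $F_1$ is continuous, $r\notin(\essinf G,\esssup G)$. Conversely, at such $r$ the $C^1$ function $F_1$ has an extremum, so $\sigma_r^G(X)=F_1'(r)=0$.
\end{proof}

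\begin{Remark}\label{nofield}\em
If some vector field with integrable divergence satisfies $\langle\Psi,D_HG\rangle_H=1$, integration by parts shows that the density of $G$ is absolutely continuous. This need not happen here. Let $1+1/s<\alpha<2$ and $G=\phi(\hat v_1)$, where $1\le\phi'\le2$ and $\phi'$ is nowhere differentiable and H\"older continuous with an exponent larger than $\alpha-1$. Then Theorem \ref{main} applies, while the density $(\gamma_1/\phi')\circ\phi^{-1}$ is not absolutely continuous on any interval.
\end{Remark}

\section{Optimality of the exponents}

\begin{Theorem}\label{sharp}
Let $X$ be infinite dimensional, and assume that $(\alpha,s,q)$ is not admissible. Then there is a cylindrical function $G$ satisfying \eqref{G} such that
$$\limsup_{\eps\to0}\frac1\eps\,\mu(|G|\le\eps)=+\infty .$$
In particular $F_1$ is not differentiable at $0$.
\end{Theorem}

\begin{proof}
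We work in finitely many of the variables $\hat v_k$, and we denote by $\gamma$ the standard Gaussian measure. We put $a=1/s$, $w(x)=\prod_i(\cosh x_i)^{-1}$ and $[f]_\alpha=\|wf\|_{L^{\alpha,s}}$. Division by $w$ maps $L^{\alpha,s}$ boundedly into $W^{\alpha,s}(\gamma)$. This is clear for integer $\alpha$, and follows by complex interpolation in general.

Suppose that we have an integer $N>\alpha s$ and, for each small $\tau>0$, a smooth function $f$ on a fixed Euclidean space and a number $\eps>0$ such that, with $m=\tau^N$,
\begin{equation}\label{three}
m^a\big([f]_\alpha+\tau^{-\alpha}[f]_0\big)\to0,\qquad m\int|\nabla f|^{-q}d\gamma\to0,\qquad\frac m\eps\,\gamma(|f|\le\eps)\to\infty
\end{equation}
as $\tau\to0$. Then $\eps\to0$ as well. We choose $\tau_j\to0$ rapidly, with corresponding functions $f_j$, and disjoint balls $B(z_j,2\tau_j)$ in the unit ball of $\R^N$. Let $\phi_j,\psi_j$ be rescalings of fixed cutoff functions, where $\phi_j=1$ on $B(z_j,\tau_j)$ and is supported in $B(z_j,2\tau_j)$, while $\psi_j=1$ on $B(z_j,\tau_j/2)$ and is supported in $B(z_j,\tau_j)$. We set
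$$G(z,x,t)=\sum_j\phi_j(z)f_j(x)+t\Big(1-\sum_j\psi_j(z)\Big),\qquad t\in\R .$$
By (B1), the first condition in \eqref{three} and $N>\alpha s$, both series converge in $W^{\alpha,s}(\gamma)$. We have $|\nabla G|\ge|\nabla f_j|$ for $z\in B(z_j,\tau_j)$, and $\partial_tG=1$ outside these balls. So $1/|\nabla G|\in L^q$ by the second condition. Since $G=f_j$ for $z\in B(z_j,\tau_j/2)$, the third condition gives the statement.

It remains to achieve \eqref{three}. Let $S(y)=\sum_{i=1}^n\sin y_i$ with $n>q$, so that $|\nabla S|^{-q}$ is periodic and locally integrable. Let $\chi:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $\ell\le1$, interpolation between integer orders gives
$$[S(y/\ell)]_\alpha\le C\ell^{-\alpha},\qquad[\chi(x/\ell)S(y/\ell)]_\alpha\le C\ell^{a-\alpha}=C\ell^{-\beta-1}.$$
In the following four cases, which cover all non admissible triples, we choose first $b$, then $\eta>0$ small, and then $N$ large.

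\smallskip\noindent\emph{Case 1: $\beta<\alpha/q$.}
Choose $b>0$ with $1-1/q<b<(1+a)/\alpha$. Let $\ell=m^b$, $f=m^{1+\eta}S(y/\ell)$ and $\eps=nm^{1+\eta}$. The first quantity in \eqref{three} is at most $C(m^{1+a-b\alpha}+m^{a}\tau^{-\alpha})$, and the second is at most $Cm^{1+q(b-1-\eta)}$. The third equals $m^{-\eta}/n$.

\smallskip\noindent\emph{Case 2: $q\le2$.}
It is enough to take $q=2$. Let $f=\kappa(x_1x_2+\ell x_3)$ and $\eps=2\kappa\ell$, where $\kappa=m^{-a/2}$ and $\log(1/\ell)=\kappa^{3/2}/m$. The first quantity is at most $Cm^{a/2}\tau^{-\alpha}$. The second is at most $Cm\kappa^{-2}\log(1/\ell)=C\kappa^{-1/2}$. The third is at least $m\log(1/\ell)/(C\kappa)=\kappa^{1/2}/C$.

\smallskip\noindent\emph{Case 3: $\beta>1$, $q>2$, and the last inequality in \eqref{adm} fails.}
This failure means exactly that we can choose $b$ with
$$\frac{2(1+a)}{\beta+1}<b<\frac{1+aq}{\beta(q-1)} .$$
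Let $\ell=m^b$, $\kappa=m^{\eta-a}$, and
$$f(x,y)=\kappa\big(x^2+\ell^{\beta+1}\chi(x/\ell)S(y/\ell)\big),\qquad\eps=(n+1)\kappa\ell^{\beta+1}.$$
Then $[f]_\alpha\le C\kappa$, and the first quantity is at most $Cm^\eta\tau^{-\alpha}$. We have $|\nabla f|\ge\kappa|x|$ for $|x|\ge\ell$, and $|\nabla f|\ge\kappa\big(|x|+\ell^\beta|(\nabla S)(y/\ell)|\big)/C$ for $|x|\le\ell$. Integrating first in $x$, we bound the second quantity by $Cm\kappa^{-q}\ell^{-\beta(q-1)}$, which tends to $0$. Finally $|f|\le\eps$ for $|x|\le\ell^{(\beta+1)/2}$. So the third quantity is at least $m\kappa^{-1}\ell^{-(\beta+1)/2}/C$, which tends to $\infty$.

\smallskip\noindent\emph{Case 4: $\beta=1$ and $q=\alpha=2+a$.}
Let $c=1/\min\{s,2\}<1$, let $L$ be the integer part of $2\log_2(1/\tau)$, and put $D=L^{1-c}$. Choose $b$ with $1/2<b<1/(1+a)$, and define $\kappa,\ell$ by $\kappa=m^{-a}D^{-\eta}$ and $\kappa\ell=mD^{-b}$. Let $\Theta\in C_c^\infty(\R)$ satisfy $\Theta'(x)=x\chi(x)$, and set
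$$\Phi(x)=\frac{x^2}2+\kappa L^{-c}\sum_{i=L+1}^{2L}4^{-i}\big(\Theta(2^ix)-\Theta(0)\big),\qquad f(x,y)=\Phi(x)+\kappa\ell^2\chi(x/\ell)S(y/\ell).$$
For integer $j\ge0$, the $W^{j,s}(\R)$-norm of $4^{-i}\Theta(2^i\cdot)$ is at most $C2^{i(j-\alpha)}$. By real interpolation, the sum of these $L$ functions has norm at most $CL^c$ in the Besov space $B^\alpha_{s,1/c}$, which is embedded in $L^{\alpha,s}$. So $[f]_\alpha\le C\kappa$ and $[f]_0\le C(1+\kappa\tau^4)$. As $\alpha<3$, the first condition in \eqref{three} holds.

We have $|x|\le|\Phi'(x)|\le2\kappa D|x|$ everywhere, and $|\Phi'(x)|\ge\kappa D|x|$ for $|x|\le4^{-L}$. Moreover $2\ell<4^{-L}$. As in Case 3, the second quantity is at most
$$Cm(\kappa D)^{-1}(\kappa\ell)^{1-q}+Cm\tau^{4(1-q)}=CD^{\eta-1+b(1+a)}+C\tau^{N-4(1+a)}\to0 .$$
With $\eps=(n+1)\kappa\ell^2$ we have $|f|\le\eps$ for $|x|\le\ell D^{-1/2}$. So the third quantity is at least $D^{b-1/2}/C\to\infty$.
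\end{proof}

\appendix
\section{Proof of the restriction lemma}

We prove Lemma \ref{restr}. The imaginary powers of $I-\mathcal L$ are bounded on $L^s(X,\mu)$ \cite{S}. So the spaces $W^{\alpha,s}(X,\mu)$ form a complex interpolation scale, as do the spaces $L^s(\Omega;L^{\alpha,s})$ over any probability space $\Omega$. Furthermore, bounded operators between $L^s$ spaces extend to Hilbert space valued functions, by the Marcinkiewicz--Zygmund theorem. It is therefore enough to consider real valued $G$ and integer $\alpha$. Then the first estimate is immediate, because the Gaussian density is bounded below on the support of $\zeta$.

For the second one, consider the function $\omega\mapsto G(\sum_i\omega_ix_i)$ on $S^n$. By polarization in normal coordinates, its derivatives of order at most $\alpha$ at $\omega$ are linear combinations, with bounded coefficients, of its derivatives at $t=0$ along finitely many great circles $\omega\cos t+\omega'\sin t$. The pair $(\sum_i\omega_ix_i,\sum_i\omega_i'x_i)$ has law $\mu\otimes\mu$. So it suffices to prove that
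\begin{equation}\label{rot}
\big\|\partial_t^j\,G(x\cos t+y\sin t)_{|t=0}\big\|_{L^s(\mu\otimes\mu)}\le C\|G\|_{j,s},\qquad j\le\alpha .
\end{equation}
Let $I_l$ denote the multiple Wiener integral of order $l$ in the variable $y$. By Mehler's formula, the chaos expansion in $y$ is the finite sum
$$G(x\cos t+y\sin t)=\sum_{l\ge0}\frac{\sin^lt}{l!}\,I_l\big((\cos t)^{-\mathcal L}D_H^lG(x)\big).$$
Thus the derivative in \eqref{rot} is a linear combination, with universal coefficients, of the terms $I_l(\mathcal L^iD_H^lG(x))$ with $l+2i\le j$. All the $L^s$ norms are equivalent on a fixed chaos. So the norm of each term is at most a constant times the $L^s(X,\mu)$-norm of the Hilbert--Schmidt norm of $\mathcal L^iD_H^lG$. By Meyer's inequalities this is at most $C\|G\|_{j,s}$. \qed

\end{document}
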